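# A short proof of the characterization of weighted Hardy spaces on which all composition operators are bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefèvre, Li, Queffélec and Rodríguez-Piazza proved that the disc automorphisms act boundedly on $H^2(\beta)$ exactly when $\beta$ is slowly oscillating, and that all composition operators are bounded exactly when $\beta$ is also essentially decreasing. We give short, self-contained proofs of both theorems. One exact identity replaces the stationary phase analysis. Baire's theorem replaces the inductive construction of an infinite Blaschke product. A differential inequality replaces the block matrix estimates.

## 1. Introduction

A *weight* is a sequence $\beta=(\beta_n)_{n\ge0}$ of positive numbers with $\liminf\beta_n^{1/n}\ge1$. For $f=\sum\hat f(n)z^n$ analytic in the unit disc $\mathbb D$, put
$$\|f\|_\beta^2=\sum_{n\ge0}\beta_n|\hat f(n)|^2\in[0,\infty].$$
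The functions with finite norm form the Hilbert space $H^2(\beta)$. For an analytic map $\varphi:\mathbb D\to\mathbb D$, let $C_\varphi f=f\circ\varphi$. The notation $\varphi^n$ always means a power, not an iterate. We write
$$T_a(z)=\frac{a+z}{1+\bar az}\qquad(a\in\mathbb D).$$

Two weights are *equivalent* if their ratio is bounded above and away from $0$. They then define the same space, with equivalent norms. A weight $\beta$ is

- *slowly oscillating* if, for some $C$, we have $C^{-1}\le\beta_m/\beta_n\le C$ whenever $n/2\le m\le2n$;
- *essentially decreasing* if, for some $C$, we have $\beta_n\le C\beta_m$ whenever $n\ge m$.

Both properties are preserved under equivalence. We call a weight $\gamma$ *regular* if, for some $A$,
$$|(n+1)\gamma_n-n\gamma_{n+1}|\le A\sqrt{\gamma_n\gamma_{n+1}}\qquad(n\ge0).\tag{1}$$

**Theorem A.** *For a weight $\beta$, the following are equivalent.*

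(i) *$C_{T_a}$ is bounded on $H^2(\beta)$ for some $a\in\mathbb D\setminus\{0\}$.*

(ii) *$C_{T_a}$ is bounded on $H^2(\beta)$ for all $a\in\mathbb D$.*

(iii) *$\beta$ is slowly oscillating.*

(iv) *$\beta$ is equivalent to a regular weight.*

**Theorem B.** *All composition operators are bounded on $H^2(\beta)$ if and only if $\beta$ is slowly oscillating and essentially decreasing.*

### Previous work

Theorem B and the equivalence of (i)–(iii) are due to Lefèvre, Li, Queffélec and Rodríguez-Piazza [7, Theorems 1.1 and 1.2], who answered a question of Zorboska [8]. Their proof has three main parts.

1. For (ii)⇒(iii), they show that $\int_{1/2}^{2/3}|\widehat{T_a^n}(m)|^2\,da\ge\delta/n$ for large $n$ and $4n/5\le m\le5n/4$. This uses a uniform stationary phase expansion and then a van der Corput estimate in $a$. They conclude by comparing arithmetic and harmonic means of $\beta$.
2. For (iii)⇒(ii), they split the matrix of the operator into blocks near the diagonal and a Hilbert–Schmidt remainder.
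3. To show that $\beta$ must be essentially decreasing, they construct an infinite Blaschke product by induction and estimate the coefficients of its powers.

Some pieces were known earlier. Zorboska [8] proved (i)⇔(ii). Gallardo-Gutiérrez and Partington [4] estimated $\|C_{T_a}\|$ through the numerical range of the generator $(1-z^2)\,d/dz$. Hou and Jiang [6] proved (ii) when $\beta_{n+1}/\beta_n=1+O(1/n)$, using Riesz bases. The case of a decreasing weight and a symbol fixing $0$ goes back to Littlewood, Rogosinski and Goluzin; see [3, Chapter 6].

The recent papers [1, 2] quote the characterization from [7]. I know of no other proof of either necessity statement.

### What is new

The contribution is the proof, which replaces all three parts above.

1. We average $\|T_r^n\|_\beta^2$ over $r$ to obtain an equivalent weight $\gamma_n$. An exact identity expresses $(n+1)\gamma_n-n\gamma_{n+1}$ as a single inner product, so (1) follows from the Cauchy–Schwarz inequality. No oscillatory integral or asymptotic formula is needed.
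2. The same expression appears when one differentiates $\|f\circ T_r\|_\gamma^2$ in $r$, and this gives the converse. This step is the generator method of [4], applied after regularizing the weight.
3. Baire's theorem gives a uniform bound for all symbols near one finite Blaschke product. An explicit perturbation of that product then shows that $\beta$ is essentially decreasing.

Beyond first courses in real and complex analysis, everything used is proved below, including the classical pieces.

## 2. Preliminaries

We use two immediate facts.

**(F)** If $f_j\to f$ locally uniformly in $\mathbb D$, then $\|f\|_\beta\le\liminf\|f_j\|_\beta$, by Fatou's lemma. In particular, a bound $\|f\circ\varphi\|_\beta\le K\|f\|_\beta$ for polynomials extends to all $f\in H^2(\beta)$, by taking Taylor partial sums.

**(R)** Rotations act isometrically on $H^2(\beta)$. An automorphism $\sigma$ of $\mathbb D$ with $|\sigma(0)|=r$ has the form $\sigma(z)=e^{is}T_r(e^{it}z)$. Hence $\|C_\sigma\|=\|C_{T_r}\|$, whether finite or not.

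The first lemma is the equivalence (iii)⇔(iv).

**Lemma 1.** *A weight is slowly oscillating if and only if it is equivalent to a regular weight. Regular weights grow at most polynomially.*

*Proof.* For $n\ge1$ write $\gamma_n=ne^{x_n}$. Then
$$\frac{(n+1)\gamma_n-n\gamma_{n+1}}{\sqrt{\gamma_n\gamma_{n+1}}}=2\sqrt{n(n+1)}\,\sinh\frac{x_n-x_{n+1}}2 .$$
So $\gamma$ is regular if and only if $x_{n+1}-x_n=O(1/n)$, that is, if and only if
$$\log\gamma_{n+1}-\log\gamma_n=O(1/n).\tag{2}$$
Summing (2) gives $\log(\gamma_m/\gamma_n)=O(1)$ for $n\le m\le2n$, and also $\log\gamma_n=O(\log n)$. Thus a regular weight is slowly oscillating and grows at most polynomially.

Conversely, let $\beta$ be slowly oscillating with constant $C$. Put $\gamma_n=\beta_n$ for $n=0,1,2,4,8,\dots$, and let $\log\gamma_n$ be affine in $n$ on each interval $[2^j,2^{j+1}]$. The slope there is at most $2^{-j}\log C$ in absolute value, which gives (2). On that interval both $\beta_n$ and $\gamma_n$ are within a factor $C$ of $\beta_{2^j}$, so the weights are equivalent. ∎

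## 3. Proof of Theorem A

The implication (ii)⇒(i) is trivial. By Lemma 1, it remains to prove (i)⇒(iv) and (iv)⇒(ii). For $0\le r<1$ we have
$$\partial_rT_r(z)=\frac{1-z^2}{(1+rz)^2},\qquad\partial_zT_r(z)=\frac{1-r^2}{(1+rz)^2}.\tag{3}$$

**Lemma 2.** *Fix $n,k\ge0$. Let $p(r)$ and $q(r)$ be the coefficients of $z^k$ in $T_r^n$ and $T_r^{n+1}$; they are real polynomials in $r$. Then*
$$\frac{d}{dr}\left(\frac{r\,pq}{1-r^2}\right)=\frac{2r}{(1-r^2)^2}\Big((n+1)p^2-nq^2\Big).\tag{4}$$

*Proof.* Put $u=T_r(z)$. By (3),
$$(r\partial_r+z\partial_z)u=u\,\frac{1-rz}{1+rz}=u\,\frac{1+r^2-2ru}{1-r^2},$$
$$(r\partial_r-z\partial_z)u=\frac{r-z}{1+rz}=\frac{2r-(1+r^2)u}{1-r^2}.$$
Apply the first operator to $u^n$ and the second to $u^{n+1}$, and take coefficients of $z^k$:
$$(1-r^2)(rp'+kp)=n\big((1+r^2)p-2rq\big),$$
$$(1-r^2)(rq'-kq)=(n+1)\big(2rp-(1+r^2)q\big).$$
Multiply the first equation by $q$ and the second by $p$, and add. The terms containing $k$ cancel, leaving
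$$r(1-r^2)(pq)'+(1+r^2)pq=2r\big((n+1)p^2-nq^2\big).$$
Division by $(1-r^2)^2$ gives (4). ∎

Formula (4) and its proof parallel the classical Bessel function identity $(xJ_nJ_{n+1})'=x(J_n^2-J_{n+1}^2)$. We combine it with the familiar idea of improving a norm by averaging over a group action.

**Proof of (i)⇒(iv).** Put $\rho=|a|$ and $K=\|C_{T_\rho}\|^2$, which is finite by (R).

We first obtain a uniform bound, as in [7, Proposition 4.2]; see also [8]. The automorphisms $\sigma_\theta(z)=T_\rho(e^{i\theta}T_\rho(z))$ satisfy $\|C_{\sigma_\theta}\|\le K$. As $\theta$ goes from $0$ to $\pi$, the number $|\sigma_\theta(0)|$ moves continuously from $2\rho/(1+\rho^2)>\rho$ to $0$. By (R), both $C_{T_r}$ and its inverse $C_{T_{-r}}$ have norm at most $K$ for $0\le r\le\rho$. Hence
$$K^{-2}\beta_n\le\|T_r^n\|_\beta^2\le K^2\beta_n\qquad(0\le r\le\rho,\ n\ge0).\tag{5}$$

Now define
$$\gamma_n=\int_0^\rho\|T_r^n\|_\beta^2\,\frac{2r\,dr}{(1-r^2)^2}.$$
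By (5), $\gamma$ is equivalent to $\beta$. Integrate (4) over $[0,\rho]$, multiply by $\beta_k$, and sum over $k$. This gives
$$\boxed{\;(n+1)\gamma_n-n\gamma_{n+1}=\frac{\rho}{1-\rho^2}\,\big\langle T_\rho^n,\,T_\rho^{n+1}\big\rangle_\beta\;}\tag{6}$$
Here we applied monotone convergence separately to the $p^2$ terms and the $q^2$ terms, whose totals are finite by (5).

By Cauchy–Schwarz and (5), the inner product in (6) has modulus at most $K^2\sqrt{\beta_n\beta_{n+1}}$. Since $\beta$ and $\gamma$ are equivalent, $\gamma$ satisfies (1). ∎

**Proof of (iv)⇒(ii).** Let $\gamma$ be equivalent to $\beta$ and satisfy (1). For a polynomial $f$ and $0\le r<1$, write
$$f\circ T_r=\sum_{n\ge0}b_n(r)z^n,\qquad E(r)=\|f\circ T_r\|_\gamma^2=\sum_{n\ge0}\gamma_n|b_n(r)|^2.$$
If $0<r_0<1$ and $1<R<1/r_0$, Cauchy's estimates show that $b_n$ and $b_n'$ are $O(R^{-n})$ uniformly on $[0,r_0]$. Since $\gamma$ grows at most polynomially, we may differentiate termwise and rearrange the sums below.

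By (3), $(1-r^2)\,\partial_r(f\circ T_r)=(1-z^2)\,\partial_z(f\circ T_r)$. With $b_{-1}=0$, this says
$$(1-r^2)\,b_n'=(n+1)b_{n+1}-(n-1)b_{n-1}.$$
Shifting an index, and then using (1) and Cauchy–Schwarz, we get
$$(1-r^2)E'=2\sum_{n\ge0}\big((n+1)\gamma_n-n\gamma_{n+1}\big)\operatorname{Re}\big(\overline{b_n}\,b_{n+1}\big)\le2AE .$$
So $E(r)\big(\frac{1-r}{1+r}\big)^A$ is non-increasing, and
$$\|f\circ T_r\|_\gamma^2\le\Big(\frac{1+r}{1-r}\Big)^{A}\|f\|_\gamma^2 .$$
By (F) and (R), every $C_{T_a}$ is bounded. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\mathcal S$ be the set of analytic maps $\varphi:\mathbb D\to\mathbb D$ with $\varphi(0)=0$, including the zero map. Give it the topology of locally uniform convergence. By Montel's theorem and Schwarz's lemma, $\mathcal S$ is a compact metrizable space.

### Necessity

A *finite Blaschke product* is a function analytic near $\overline{\mathbb D}$ with modulus $1$ on the unit circle. We recall a classical theorem of Carathéodory with its usual proof [5, Theorem I.2.1].

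**Lemma 3.** *The finite Blaschke products in $\mathcal S$ are dense in $\mathcal S$.*

*Proof.* We show by induction on $N$ that every $\varphi\in\mathcal S$ satisfies $\varphi-B=O(z^N)$ at $0$ for some finite Blaschke product $B\in\mathcal S$. This suffices, because then $|\varphi(z)-B(z)|\le2|z|^N$.

For $N=1$, take $B=z$. For the inductive step, take $B=\varphi$ if $\varphi$ is a rotation. Otherwise Schwarz's lemma gives $\varphi=z\,(T_a\circ\psi)$ with $a=\varphi'(0)\in\mathbb D$ and $\psi\in\mathcal S$. If $\psi-B=O(z^N)$, then $\varphi-z\,(T_a\circ B)=O(z^{N+1})$. ∎

Suppose that $C_\varphi$ is bounded on $H^2(\beta)$ for every nonconstant analytic $\varphi:\mathbb D\to\mathbb D$. By Theorem A, $\beta$ is slowly oscillating. We show that it is essentially decreasing.

The sets
$$\mathcal S_K=\big\{\varphi\in\mathcal S:\ \|\varphi^m\|_\beta\le K\sqrt{\beta_m}\ \text{ for all }m\ge1\big\},\qquad K=1,2,\dots,$$
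are closed by (F). They cover $\mathcal S$ because $\varphi^m=C_\varphi z^m$. By Baire's theorem, some $\mathcal S_K$ has nonempty interior. By Lemma 3, this interior contains a finite Blaschke product $B$. We fix $K$ and $B$, and estimate $\|z^nB^m\|_\beta$ from both sides.

*Upper bound.* Adapting the test symbols of [7, Proposition 3.2], put
$$\varphi_{m,n}(z)=B(z)\Big(\frac{1+z^n}2\Big)^{1/m}\qquad(m,n\ge1),$$
with the principal branch. These maps belong to $\mathcal S$.

For $|z|\le s<1$, the point $(1+z^n)/2$ lies in the disc $|w-\frac12|\le\frac s2$, on which $\log w$ is bounded. So $\varphi_{m,n}\to B$ in $\mathcal S$ as $m\to\infty$, *uniformly in $n$*. Hence there is $m_0\ge1$ such that $\varphi_{m,n}\in\mathcal S_K$ for all $m\ge m_0$ and $n\ge1$. Since $z^nB^m=2\varphi_{m,n}^m-B^m$, we obtain
$$\|z^nB^m\|_\beta^2\le9K^2\beta_m\qquad(m\ge m_0,\ n\ge1).\tag{7}$$

*Lower bound.* Write $B^m=\sum_jc_jz^j$ and $L=\max_{|z|=1}|B'(z)|$. Parseval's identity for $B^m$ and for its derivative gives
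$$\sum_j|c_j|^2=1,\qquad\sum_jj^2|c_j|^2\le L^2m^2 .$$
Therefore $\sum_{j\le2Lm}|c_j|^2\ge3/4$.

If $n\ge m$ and $0\le j\le2Lm$, then $n\le n+j\le(1+2L)n$. Slow oscillation gives $\beta_{n+j}\ge\delta\beta_n$, where $\delta>0$ depends only on $\beta$ and $L$. Thus
$$\|z^nB^m\|_\beta^2=\sum_j\beta_{n+j}|c_j|^2\ge\tfrac34\,\delta\,\beta_n\qquad(n\ge m\ge1).\tag{8}$$

By (7) and (8), $\beta_n\le12K^2\delta^{-1}\beta_m$ whenever $n\ge m\ge m_0$. Taking $m=m_0$ shows that $\beta$ is bounded, so a larger constant also covers the finitely many $m<m_0$. Hence $\beta$ is essentially decreasing. ∎

### Sufficiency

Let $\beta$ be slowly oscillating and essentially decreasing. Every analytic self-map of $\mathbb D$ can be written as $\varphi=T_a\circ\psi$ with $a=\varphi(0)$ and $\psi\in\mathcal S$. Then $C_\varphi=C_\psi C_{T_a}$, and $C_{T_a}$ is bounded by Theorem A. It remains to bound $C_\psi$, which we do by the classical argument of Littlewood, Rogosinski and Goluzin [3, Chapter 6].

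Replacing $\beta_n$ by the equivalent weight $\sup_{k\ge n}\beta_k$, we may assume that $\beta$ is non-increasing. Let $\|\cdot\|_2$ be the unweighted Hardy norm. For a polynomial $f=f(0)+zg$,
$$\|f\circ\psi\|_2^2=|f(0)|^2+\|\psi\cdot(g\circ\psi)\|_2^2\le|f(0)|^2+\|g\circ\psi\|_2^2 .$$
Induction on the degree gives $\|f\circ\psi\|_2\le\|f\|_2$ for all polynomials $f$.

Now let $f\in H^2(\beta)$, and let $P_N$ denote truncation of the Taylor series at degree $N$. Since $\psi(0)=0$, we have $P_N(f\circ\psi)=P_N\big((P_Nf)\circ\psi\big)$. Hence $\|P_N(f\circ\psi)\|_2\le\|P_Nf\|_2$ for every $N$. For any analytic $h$, summation by parts gives
$$\|P_Nh\|_\beta^2=\sum_{j<N}(\beta_j-\beta_{j+1})\|P_jh\|_2^2+\beta_N\|P_Nh\|_2^2 ,$$
and all the coefficients on the right are nonnegative. So $\|P_N(f\circ\psi)\|_\beta\le\|P_Nf\|_\beta$. Letting $N\to\infty$ gives $\|f\circ\psi\|_\beta\le\|f\|_\beta$. This proves Theorem B. ∎

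## 5. A complement

The block matrix argument of [7] also shows that, for slowly oscillating $\beta$, the operator $C_\varphi$ is bounded whenever the self-map $\varphi$ is analytic near $\overline{\mathbb D}$ [7, Theorem 4.6]. We did not need this, but it follows from Theorem B by differentiation, a device also used in [6].

Slow oscillation gives an integer $d\ge0$ and a constant $C$ with
$$\beta_n\le C\Big(\frac{n+1}{m+1}\Big)^{2d}\beta_m\qquad(n\ge m\ge0).$$
So multiplication by $z^k$ has norm $O((k+1)^d)$. The Taylor coefficients of $\varphi'$ decay geometrically, so multiplication by $\varphi'$ is bounded for every slowly oscillating weight.

The weights $\beta^{(j)}_n=\beta_n/(n+1)^{2j}$ are slowly oscillating, and $\beta^{(d)}$ is essentially decreasing. By Theorem B, $C_\varphi$ is bounded on $H^2(\beta^{(d)})$. Moreover, $\|f\|_{\beta^{(j)}}$ is comparable to $|f(0)|+\|f'\|_{\beta^{(j+1)}}$, and evaluation at $\varphi(0)$ is continuous. The chain rule $(f\circ\varphi)'=\varphi'\cdot(f'\circ\varphi)$ therefore carries boundedness from $\beta^{(j+1)}$ to $\beta^{(j)}$. After $d$ steps we reach $\beta^{(0)}=\beta$.
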